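\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\re}{Re}
\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\BB{{\mathbb B_n}}
\newcommand\cB{{\overline{\mathbb B}_n}}
\newcommand\Sp{{\mathbb S_n}}
\newcommand\Z{{\mathcal Z}}

\begin{document}
\title[Cyclic H\"older functions]{Cyclic H\"older functions in Dirichlet-type spaces in the unit ball of $\mathbb C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function in $D_\alpha(\BB)$ that is H\"older of order $\beta$ and bounded below by $c(1-|z|)^\beta$ is shown to be cyclic exactly when its boundary zeros have capacity zero. This settles the cyclicity problem for all smooth functions without zeros of infinite order. For $(n-1)/2<\alpha<n$ the lower bound is optimal.
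\end{abstract}

\maketitle

\section{Introduction}

The Bergman, Hardy, Drury--Arveson and Dirichlet spaces of the ball belong to one scale $D_\alpha$, whose cyclic polynomials are now known. Following a question of Sola \cite{Sola}, Kosi\'nski and Vavitsas \cite{KV} described them in $\CC^2$. In $\CC^n$, a polynomial with no zeros in the ball and a nonempty $d$-dimensional set of zeros on the sphere is cyclic exactly when $\alpha\le n-d/2$. Necessity is due to Vavitsas and Zarvalis \cite{VZ}, and sufficiency to Sampat \cite{Sampat}, who also treats products of balls.

Our aim is to pass from polynomials to functions that are merely smooth or H\"older continuous. Their zero sets may be fractal, so dimension has to give way to capacity, as in the conjecture of Brown and Shields \cite{BS}. In the disk, El-Fallah, Kellay and Ransford \cite{EKR1,EKR2} verified that conjecture for several classes of zero sets, including generalized Cantor sets. In general it is false, as shown by Chen, Fang and Guo \cite{CFG}, and by Malman \cite{Malman} even for smooth outer functions. In the ball, Torkinejad Ziarati treated functions holomorphic across the sphere whose zero set is a complex tangential manifold \cite{TZ1}, as well as certain functions vanishing on regular fractal sets \cite{TZ2}. We prove the capacity criterion with no assumption on the shape of the zero set, and we find the point at which it breaks down.

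Instead of radial dilations $f/f_r$ we use approximants of the form $\exp(-\sum u_j)$. Here $u_j$ is the Bergman projection of $\log(f_r/f)$ multiplied by a weight, and the weights come from a capacitary potential of the zero set.

\subsection{Dirichlet-type spaces in the unit ball}
Let $\BB$ and $\Sp$ be the unit ball and sphere of $\CC^n$, $n\ge1$, with normalized measures $dV$ and $d\sigma$. The space $D_\alpha=D_\alpha(\BB)$ consists of the holomorphic functions $g=\sum a_\nu z^\nu$ with
$$\|g\|_\alpha^2=\sum_\nu(n+|\nu|)^\alpha\frac{(n-1)!\,\nu!}{(n-1+|\nu|)!}|a_\nu|^2<\infty .$$
Let $R=\sum z_i\partial_i$. For $\alpha>0$ and any integer $k>\alpha/2$, polar coordinates give
\begin{equation}\label{norm}
\|g\|_\alpha^2\asymp|g(0)|^2+\int_\BB|R^kg|^2(1-|z|)^{2k-\alpha-1}\,dV .
\end{equation}

For $\beta>0$, the \emph{H\"older--Zygmund class} $\Lambda_\beta$ consists of the holomorphic $f$ whose partial derivatives of order $k$ are $O((1-|z|)^{\beta-k})$ for one, and then every, integer $k>\beta$ \cite[Chapter 7]{Zhu}. Such functions are continuous on $\cB$. The intersection of all $\Lambda_\beta$ is $A^\infty$, the class of holomorphic functions smooth up to the boundary.

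We put $\rho(z,w)=|1-\langle z,w\rangle|^{1/2}$. It satisfies the triangle inequality on $\cB$, and $\rho(z,w)^2\ge1-|w|$. A $\rho$-ball of radius $x\le2$ in $\Sp$ has measure $\asymp x^{2n}$, and $V\{w:\rho(z,w)\le x\}\lesssim x^{2n+2}$; see \cite[Section 5.1]{Rudin}.

\subsection{Shift operators and cyclic vectors}
Let $[f]$ be the closure in $D_\alpha$ of the polynomial multiples of $f$. The function $f$ is \emph{cyclic} if $[f]=D_\alpha$, or equivalently $1\in[f]$. A cyclic function has no zeros in $\BB$, and cyclicity persists when $\alpha$ is lowered. We write $\Z(f)=\{\zeta\in\Sp:f(\zeta)=0\}$.

Put $K_\alpha(x)=x^{\alpha-n}$ for $0<\alpha<n$ and $K_n(x)=\log(e/x)$. A compact set $E\subset\Sp$ has $\capp_\alpha(E)=0$ if every probability measure $\mu$ on $E$ has infinite energy
$$I_\alpha[\mu]=\iint K_\alpha(|1-\langle\zeta,\xi\rangle|)\,d\mu(\zeta)\,d\mu(\xi).$$

\subsection{Main results}
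\begin{theorem}\label{main}
Let $0<\alpha\le n$ and $\beta,c>0$. Suppose that $f\in D_\alpha\cap\Lambda_\beta$ and
\begin{equation}\label{low}
|f(z)|\ge c(1-|z|)^\beta,\qquad z\in\BB .
\end{equation}
Then $f$ is cyclic in $D_\alpha$ if and only if $\capp_\alpha(\Z(f))=0$.
\end{theorem}

By Harnack's inequality this covers, for instance, every Lipschitz $f\in D_\alpha$ with positive real part. For smooth functions the result takes the same form as the theorem of \cite{KV}.

\begin{theorem}\label{smooth}
Let $f\in A^\infty$ have no zeros in $\BB$ and no zeros of infinite order on $\Sp$.
\begin{enumerate}
\item If $\alpha\le(n+1)/2$, then $f$ is cyclic in $D_\alpha$.
\item If $(n+1)/2<\alpha\le n$, then $f$ is cyclic in $D_\alpha$ if and only if $\Z(f)$ has capacity zero for the Euclidean Riesz kernel $|\zeta-\xi|^{-2(n-\alpha)}$ (the logarithmic kernel if $\alpha=n$).
\item If $\alpha>n$, then $f$ is cyclic in $D_\alpha$ if and only if $\Z(f)=\emptyset$.
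\end{enumerate}
In particular, a function holomorphic near $\cB$, with no zeros in $\BB$ and with $\Z(f)\ne\emptyset$, is cyclic if and only if $\alpha\le n-\frac12\dim_{\mathbb R}\Z(f)$.
\end{theorem}

The last statement contains the theorem of \cite{KV} and the ball case of \cite{Sampat}. In (2), every compact subset of $\Sp\cap\mathbb R^n$ occurs as $\Z(f)$, because such sets are peak sets for $A^\infty$ \cite{CC}.

Finally, neither \eqref{low} nor the finite order assumption can be relaxed.

\begin{theorem}\label{sharp}
Let $(n-1)/2<\alpha<n$ and $\omega:(0,1]\to(0,1]$. Assume, as $t\to0$, that either
\begin{enumerate}
\item[(a)] $\omega(t)=o(t^\beta)$ for a given $\beta>0$, or
\item[(b)] $\omega(t)=O(t^N)$ for every $N$.
\end{enumerate}
Then there is a function $f$, in $D_\alpha\cap\Lambda_\beta$ in case {\rm(a)} and in $A^\infty$ in case {\rm(b)}, such that $|f(z)|\ge\omega(1-|z|)$ and $\capp_\alpha(\Z(f))=0$, but $f$ is not cyclic in $D_\alpha$.
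\end{theorem}

\section{The zero set of a function non-vanishing in the ball}

We start with a quantitative form of Hurwitz's theorem. Supremum norms are taken over $\BB$.

\begin{lemma}\label{hur}
For each $k$ there is $\eta>0$ with the following property. If $G$ is holomorphic and zero-free in $\BB$, $P$ is a polynomial of degree at most $k$, and $\|G-P\|_\infty\le\eta\|P\|_\infty$, then $|G(0)|\ge\eta\|P\|_\infty$.
\end{lemma}

\begin{proof}
Otherwise a sequence of zero-free functions converges uniformly to a polynomial of norm one that vanishes at $0$.
\end{proof}

\begin{lemma}\label{reg}
Let $f\in\Lambda_\beta$ satisfy \eqref{low}, and put $\gamma=\min(\beta,1/2)$. Then
\begin{equation}\label{bloch}
(1-|z|)|\nabla f(z)|\lesssim|f(z)|,\qquad z\in\BB,
\end{equation}
and for $\zeta\in\Sp$ and $0\le r\le x\le y\le1$ with $r<1$,
\begin{equation}\label{holder}
|f(x\zeta)-f(y\zeta)|\lesssim\Big(\frac{1-x}{1-r}\Big)^\gamma|f(r\zeta)| .
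\end{equation}
\end{lemma}

\begin{proof}
Fix an integer $k>\max(\beta,1)$. Let $t=1-|z|$ and $G(w)=f(z+tw/2)$, and let $P$ be the Taylor polynomial of $G$ of degree $k-1$. Then $\|G-P\|_\infty\lesssim t^\beta\lesssim|G(0)|$. Whether or not the hypothesis of Lemma~\ref{hur} holds, we get $\|P\|_\infty\lesssim|G(0)|$, hence $\|G\|_\infty\lesssim|G(0)|$. Cauchy's estimates give $t^{|\nu|}|\partial^\nu f(z)|\lesssim|f(z)|$ for $|\nu|\le k$, which includes \eqref{bloch}.

Now let $g(x)=f(x\zeta)$ and $t=1-r$. Taylor's formula for $g'$ at $r$, together with $t^\beta\lesssim|g(r)|$, gives for $r\le x<1$
$$|g'(x)|\lesssim\frac{|g(r)|}t+\int_r^x(1-v)^{\beta-2}\,dv\lesssim|g(r)|\,t^{-\gamma}(1-x)^{\gamma-1}.$$
Integration yields \eqref{holder}.
\end{proof}

\begin{lemma}\label{zero}
Let $f$ be as in Theorem~\ref{smooth}. Then \eqref{low} holds for some $\beta$. Moreover, $\Z(f)$ is a countable union of Borel sets, each of which lies in a smooth manifold of real dimension at most $n-1$, and on each of which $|1-\langle\xi,\xi'\rangle|\asymp|\xi-\xi'|^2$.
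\end{lemma}

\begin{proof}
By compactness, $\sum_{|\nu|\le k}|\partial^\nu f|$ is bounded below on $\cB$ for some $k\ge1$. With $t=1-|z|$, the Taylor polynomial $P$ of degree $k$ of $G(w)=f(z+tw)$ has $\|P\|_\infty\gtrsim t^k$, while $\|G-P\|_\infty\lesssim t^{k+1}$. Lemma~\ref{hur} gives \eqref{low} with $\beta=k$.

It follows that $\Z(f)$ is the union of the sets
$$Z_m=\{\xi\in\Sp:R^if(\xi)=0\text{ for }0\le i<m,\ R^mf(\xi)\ne0\},\qquad m\ge1 .$$
Put $g=R^{m-1}f$. Let $\xi\in Z_m$ and let $v\perp\xi$ be a unit vector. By \eqref{bloch}, $\log f$ is a Bloch function, so it is Lipschitz in the Bergman metric \cite[Chapter 3]{Zhu}. Hence, for small $t$,
$$|f(a\xi+bv)|\lesssim|f((1-t)\xi)|\lesssim t^m\quad\text{if }|a-(1-t)|\le t/4,\ |b|\le\sqrt t/4 .$$
Cauchy's estimates give $\partial_vg((1-t)\xi)=O(\sqrt t)$, so $\partial_vg(\xi)=0$. Therefore
$$g(\xi)=0,\qquad\nabla g(\xi)=Rg(\xi)\,\bar\xi\qquad(\xi\in Z_m).$$

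Fix $\zeta\in Z_m$. For $\xi,\xi'\in Z_m$ near $\zeta$, Taylor's formula reads
$$0=Rg(\xi)(\langle\xi',\xi\rangle-1)+O(|\xi-\xi'|^2).$$
Since always $|\xi-\xi'|^2\le2|1-\langle\xi,\xi'\rangle|$, the comparison follows. Next extend $g$ and $\Psi=\nabla g/Rg$ smoothly to a neighbourhood of $\zeta$. Their differentials at $\zeta$ are complex linear. The map $z\mapsto(g(z),\bar z-\Psi(z))$ vanishes on $Z_m$, and the kernel $N$ of its differential at $\zeta$ satisfies $N\subset\zeta^\perp$ and $N\cap iN=\{0\}$. Thus $\dim_{\mathbb R}N\le n-1$. By the implicit function theorem, near $\zeta$ the set $Z_m$ lies in a manifold of this dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}, given Theorem~\ref{main}]
If a countable union of Borel sets carries a nonzero positive measure of finite energy, so does one of the sets. So by Lemma~\ref{zero} we may replace $|1-\langle\zeta,\xi\rangle|$ by $|\zeta-\xi|^2$ when testing whether $\capp_\alpha(\Z(f))=0$. This gives (2).

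For $0<\alpha\le n$, a $d$-dimensional manifold has capacity zero for $K_\alpha(|\zeta-\xi|^2)$ exactly when $2(n-\alpha)\ge d$. This gives (1) for $\alpha=(n+1)/2$, hence for all smaller $\alpha$. For $\alpha>n$ evaluations at boundary points are bounded, and (3) follows from this and Lemma~\ref{div} below with $h=1$. The last assertion follows because a compact real analytic set is a finite union of manifolds.
\end{proof}

\section{A division lemma}

For multipliers, results of the following type are due to Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS}.

\begin{lemma}\label{div}
Let $\alpha>0$ and let $k>\alpha/2$ be an integer. If $f,h\in D_\alpha\cap H^\infty$, $f$ has no zeros in $\BB$, and $h/f$ is bounded, then $h^{k+1}\in[f]$.
\end{lemma}

\begin{proof}
Write $t=1-|z|$. We use the inequality $\int|F|^qt^b\,dV\lesssim\int|RF|^qt^{b+q}\,dV$, valid for holomorphic $F$ with $F(0)=0$ and $b>-1$ \cite[Theorem 2.16]{Zhu}. Let $g\in D_\alpha\cap H^\infty$, $1\le i\le k$ and $q=2k/i$. Since $t^k|R^kg|\lesssim\|g\|_\infty$, applying the inequality $k-i$ times gives
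$$\int_\BB(t^i|R^ig|)^q\frac{dV}{t^{\alpha+1}}\lesssim\int_\BB(t^k|R^kg|)^q\frac{dV}{t^{\alpha+1}}\lesssim\|g\|_\infty^{q-2}\|g\|_\alpha^2 .$$
By H\"older's inequality, a product $R^{i_1}g_1\cdots R^{i_l}g_l$ with $i_\nu\ge1$ and $\sum i_\nu=k$ has norm $\lesssim\prod(\|g_\nu\|_\alpha+\|g_\nu\|_\infty)$ in $L^2(t^{2k-\alpha-1}dV)$. In particular $D_\alpha\cap H^\infty$ is a Banach algebra.

Now let $g=h^{k+1}/f$. Then $R^kg$ is a combination of such products, with $g_\nu\in\{f,h\}$, multiplied by the bounded functions $h^{k+1-a}f^{-1-b}$, $a+b\le k$. Hence $g\in D_\alpha\cap H^\infty$. The dilations $g_r$ are limits of polynomials in this algebra, so $fg_r\in[f]$. The functions $fg_r$ are bounded in $D_\alpha$ and tend to $h^{k+1}$ pointwise, hence weakly, as $r\to1$.
\end{proof}

\section{Cyclicity for zero sets of capacity zero}

This section proves one half of Theorem~\ref{main}.

\begin{theorem}\label{suff}
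If $f$ is as in Theorem~\ref{main} and $\capp_\alpha(\Z(f))=0$, then $f$ is cyclic in $D_\alpha$.
\end{theorem}

We may assume that $c=1$ in \eqref{low} and, by Lemma~\ref{div}, that $\Z(f)\neq\emptyset$. For $j\ge0$ and $z,w\in\cB$ put
$$t_j=4^{-j},\qquad\lambda_j(z,w)=1+2^j\rho(z,w),\qquad K=2n+1 .$$
Note that $\lambda_j(z,x)\le\lambda_j(z,w)\lambda_j(w,x)$. For a function $\varphi$ on $\cB$ let $\|\varphi\|_*=\sup_{r<1}\|\varphi(r\,\cdot)\|_{L^2(\sigma)}$.

The first lemma is the only place where capacity enters.

\begin{lemma}\label{pot}
For every $\eta>0$ there are continuous functions $\varphi_j:\cB\to[0,2]$, $j\ge0$, all but finitely many of them zero, such that
$$\varphi_j(z)\le\lambda_j(z,w)^K\varphi_j(w),\qquad\sum_j\varphi_j>1\text{ on }\Z(f),\qquad\sum_jt_j^{-\alpha}\|\varphi_j\|_*^2\lesssim\eta .$$
\end{lemma}

\begin{proof}
For $0\le\psi\in L^2(\sigma)$ let $T_j\psi(z)=t_j^{-n}\int\lambda_j(z,\xi)^{-K}\psi(\xi)\,d\sigma(\xi)$. This function has the first property. Since $K>2n$ and $\rho(r\zeta,\xi)\gtrsim\rho(\zeta,\xi)$, Schur's test gives $\|T_j\psi\|_*\lesssim\|\psi\|_2$.

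Consider the convex set of finite sums $\sum T_j\psi_j$ with $\psi_j\ge0$ and $\sum t_j^{-\alpha}\|\psi_j\|_2^2\le\eta$. If one of them exceeds $1$ on $\Z(f)$, take $\varphi_j=\min(T_j\psi_j,2)$. Otherwise the Hahn--Banach theorem gives a probability measure $\mu$ on $\Z(f)$ for which all these sums have integral at most $1$. Taking $\psi_j$ proportional to $t_j^\alpha T_j\mu$, where $T_j\mu(\xi)=t_j^{-n}\int\lambda_j(\xi,\zeta)^{-K}d\mu(\zeta)$, we find
$$\frac1\eta\ge\sum_jt_j^\alpha\|T_j\mu\|_2^2\gtrsim\sum_jt_j^{\alpha-n}(\mu\times\mu)\{\rho^2\le4t_j\}\gtrsim I_\alpha[\mu].$$
This contradicts $\capp_\alpha(\Z(f))=0$.
\end{proof}

The second lemma produces holomorphic functions that have large real part where $f$ is small and that decay quickly away from there. For $0<\delta\le1/3$ put
$$E_j=\{z\in\cB:|f(z)|\le(\delta t_j)^\beta\}.$$
These compact sets decrease to $\Z(f)$, and $1-|z|\le\delta t_j$ on $E_j$ by \eqref{low}.

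\begin{lemma}\label{hol}
For every integer $M\ge1$ one can choose $\delta$ so that the following holds. Let $j\ge0$, let $a:E_j\to[0,1]$, and put $m(z)=\sup_{x\in E_j}a(x)\lambda_j(z,x)^{-M}$. Then there is a function $u$, holomorphic near $\cB$, such that
\begin{enumerate}
\item[(i)] $\re u\ge a$ on $E_j$;
\item[(ii)] $t_j^i|R^iu|\lesssim m$ on $\cB$, for each $i\ge0$;
\item[(iii)] $|u(z)-u(w)|\lesssim2^j\rho(z,w)$ for $z,w\in\cB$.
\end{enumerate}
The constants do not depend on $j$ or $a$.
\end{lemma}

\begin{proof}
Write $t=t_j$, $\lambda=\lambda_j$, $r=1-t$ and $L(w)=\log f(rw)-\log f(w)$. By \eqref{bloch},
\begin{equation}\label{L}
|L(w)|\lesssim\log\Big(1+\frac t{1-|w|}\Big)\lesssim\Big(\frac t{1-|w|}\Big)^{1/4}.
\end{equation}
Let $v$ be the weighted Bergman projection of $mL$:
$$v(z)=c_M\int_\BB m(w)L(w)\frac{(1-|w|^2)^M}{(1-\langle z,w\rangle)^{n+1+M}}\,dV(w).$$
We claim that
\begin{equation}\label{comm}
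|v(z)-m(z)L(z)|\le C_1m(z),\qquad z\in\BB,
\end{equation}
with $C_1$ independent of $\delta$, $j$ and $a$.

Let $d=\rho(z,w)^2$. For every $x\in\cB$ we have $\lambda(w,x)\ge\max(1,2^j\sqrt{1-|w|})$. Hence $\lambda(z,x)\le(1+\tau)\lambda(w,x)$, where $\tau^2=\min(d/t,\,d/(1-|w|))$. It follows that
$$(1+\sqrt{d/t})^{-M}m(z)\le m(w)\le(1+\tau)^Mm(z).$$
As $d\ge1-|w|$, this gives
$$|m(w)-m(z)|\lesssim m(z)\min(1,\sqrt{d/t})\Big(\frac d{1-|w|}\Big)^{M/2}.$$
The projection reproduces $L$ \cite[Theorem 2.2]{Zhu}. So by \eqref{L} the left side of \eqref{comm} is at most a constant times
$$m(z)\int_\BB\min\big((d/t)^{1/4},(t/d)^{1/4}\big)\frac{dV(w)}{d^{\,n+1}}.$$
Summing over dyadic values of $d$, and using $V\{d\le x\}\lesssim x^{n+1}$, proves \eqref{comm}.

Put $s=1-\delta t$ and $u(z)=2^Mv(sz)$. Let $z\in E_j$. Then $1-s|z|\le2\delta t$ and $1-rs|z|\ge t$. By \eqref{low}, $|f(z)|\le\delta^\beta|f(rsz)|$, so \eqref{holder} gives $|f(sz)|\le C\delta^\gamma|f(rsz)|$. We fix $\delta$ so small that this forces $\re L(sz)\ge C_1+1$. Since $\rho(sz,z)^2\le3\delta t\le t$, we have $m(sz)\ge2^{-M}a(z)$. Now (i) follows from \eqref{comm}.

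Let $z\in\cB$ and let $\mu\in\CC$ satisfy $|\mu-s|\le\delta t/2$. Then $|L(\mu z)|\lesssim1$ by \eqref{L}. Also $|\rho(\mu z,x)-\rho(z,x)|\le\sqrt t$ for all $x\in\cB$, so $m(\mu z)\le2^Mm(z)$. Thus $|v(\mu z)|\lesssim m(z)$, and Cauchy's estimates in $\mu$ give (ii).

The same bound shows that $u(z)=\tilde u(\kappa z)$ with $\|\tilde u\|_\infty\lesssim1$ and $\kappa=s/(1-\delta t/2)\le1-\delta t/2$. The squared pseudohyperbolic distance between $\kappa z$ and $\kappa w$ is
$$1-\frac{(1-\kappa^2|z|^2)(1-\kappa^2|w|^2)}{|1-\kappa^2\langle z,w\rangle|^2}\le1-\frac{(1-\kappa^2)^2}{(1-\kappa^2+d)^2}\le\frac{2d}{1-\kappa^2}.$$
So (iii) follows from the Schwarz--Pick lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Set
$$p=2K,\qquad C_0=p+2^K,\qquad L_0=(p+1)K,\qquad L_1=\log_2(1+C_0).$$
Fix integers $k>\alpha+1$ and $M\ge L_0+L_1+4k$, and then $\delta$ from Lemma~\ref{hol}. Let $\eta>0$ and take $\varphi_j$ from Lemma~\ref{pot}. Implicit constants below do not depend on $\eta$.

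\emph{Step 1: the weights.} Define
$$V_j=\sum_{i\le j}\varphi_i,\quad G_j=\sum_{i\le j}2^{-K(j-i)}\varphi_i,\quad\chi_j=(1-V_j)_+^p+G_j,\quad a_j=\frac{G_j}{\chi_j},$$
and $\chi_{-1}=1$. The high power $p$ plays the role of smooth truncation in potential theory \cite{AH}. Note that $\chi_j>0$ and $0\le a_j\le1$, with $a_j=1$ wherever $V_j\ge1$. Since $K>\alpha$, Young's inequality for sequences gives
\begin{equation}\label{Gsum}
\sum_jt_j^{-\alpha}\|G_j\|_*^2\lesssim\eta .
\end{equation}
We have $\chi_{j-1}\le\chi_j+p\varphi_j+G_{j-1}\le\chi_j(1+C_0a_j)$, with $G_{-1}=0$. Therefore
\begin{equation}\label{vert}
\exp\Big(-C_0\sum_{i\le j}a_i\Big)\le\chi_j,\qquad\chi_{j-1}\le2^{L_1}\chi_j .
\end{equation}
Next fix $z,w\in\cB$ and abbreviate $\lambda_i=\lambda_i(z,w)$. For $i\le j$,
$$|\varphi_i(z)-\varphi_i(w)|\le(\lambda_i^K-1)\varphi_i(w)\le K2^{i-j}\lambda_j^K\varphi_i(w).$$
By H\"older's inequality and $\varphi_i\le2$,
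$$|V_j(z)-V_j(w)|^p\lesssim\lambda_j^{pK}\sum_{i\le j}2^{-(j-i)p/2}\varphi_i(w)=\lambda_j^{pK}G_j(w).$$
Together with $G_j(z)\le\lambda_j^KG_j(w)$, this yields
\begin{equation}\label{hor}
\chi_j(z)\lesssim\lambda_j^{pK}\chi_j(w),\qquad a_j(z)\lesssim\lambda_j^{L_0}a_j(w).
\end{equation}

\emph{Step 2: the approximant.} Let $u_j$ be given by Lemma~\ref{hol} for $a=a_j|_{E_j}$, and put $\Delta_j(z)=1+2^j\rho(z,E_j)$. By (ii) and \eqref{hor},
\begin{equation}\label{uj}
t_j^i|R^iu_j(z)|\lesssim a_j(z)\Delta_j(z)^{-L_1-4k},\qquad0\le i\le k .
\end{equation}
Since $\Delta_j(z)\ge2^j\sqrt{1-|z|}$, the series $U=\sum_ju_j$ converges locally uniformly in $\BB$, and $|U(0)|\lesssim1$. Put
$$h=e^{-AU},\qquad A=\max(C_0,\beta\log4).$$

Fix $z\in\BB$. Let $q$ be the largest index with $2^q\rho(z,E_q)\le2$; the index $0$ always qualifies. Choose $w\in E_q$ with $\rho(z,w)\le2^{1-q}$. The sets $E_j$ decrease, so $\Delta_j(z)\ge2^{j-q}$ for $j>q$. Using (iii) for $j\le q$ and \eqref{uj} for $j>q$, we get $|U(z)-\sum_{j\le q}u_j(w)|\lesssim1$. By (i),
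\begin{equation}\label{h}
|h(z)|\lesssim\exp\Big(-A\sum_{j\le q}a_j(w)\Big).
\end{equation}
In particular $\|h\|_\infty\lesssim1$. For $j\le q$, \eqref{vert} and \eqref{hor} give $|h(z)|\lesssim\chi_j(w)\lesssim\chi_j(z)$. For $j>q$ they give $|h(z)|\lesssim\chi_q(z)\le2^{L_1(j-q)}\chi_j(z)$. Thus
\begin{equation}\label{hchi}
|h(z)|\lesssim\chi_j(z)\Delta_j(z)^{L_1}\qquad\text{for all }j\ge0 .
\end{equation}

\emph{Step 3: $h/f$ is bounded.} By compactness there is $J$, depending on $\eta$, such that $V_J>1$ on $E_J$. Then $a_j=1$ on $E_j$ for $j\ge J$, and \eqref{h} gives $|h(z)|\lesssim e^{AJ}4^{-\beta q}$. On the other hand $z\notin E_{q+1}$, for otherwise
$$\rho(z,E_{q+1})^2\le\rho(z,z)^2\le2\delta t_{q+1},$$
contrary to the choice of $q$. Hence $|f(z)|\gtrsim4^{-\beta q}$.

\emph{Step 4: the norm.} Write $t=1-|z|$, $x_j=\min(t/t_j,t_j/t)$ and $y_j=a_j(z)\Delta_j(z)^{-L_1}\le1$. Since $\Delta_j(z)^2\ge t/t_j$, \eqref{uj} gives $t^i|R^iU(z)|\lesssim\sum_jx_j^iy_j$ for $1\le i\le k$. The sum $\sum_jx_j^{1/2}$ is bounded uniformly in $t$, so H\"older's inequality gives
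$$(t^i|R^iU(z)|)^{k/i}\lesssim\sum_jx_j^{k/2}y_j .$$
Let $H$ be $h$ or $h^{k+1}$. Then $R^kH/H$ is a combination of products $\prod R^{i_\nu}U$ with $\sum i_\nu=k$. By \eqref{hchi}, $|h(z)|y_j\lesssim\chi_j(z)a_j(z)=G_j(z)$. Therefore
$$t^k|R^kH(z)|\lesssim|h(z)|\max_{1\le i\le k}(t^i|R^iU(z)|)^{k/i}\lesssim\sum_jx_j^{k/2}G_j(z).$$
By \eqref{norm}, the Cauchy--Schwarz inequality, $k-1>\alpha>0$ and \eqref{Gsum},
$$\|H-H(0)\|_\alpha^2\lesssim\sum_j\|G_j\|_*^2\int_0^1x_j^{k-1}\frac{dt}{t^{\alpha+1}}\lesssim\sum_jt_j^{-\alpha}\|G_j\|_*^2\lesssim\eta .$$
So $h\in D_\alpha\cap H^\infty$, and $h^{k+1}\in[f]$ by Step 3 and Lemma~\ref{div}. As $|h(0)|\gtrsim1$, we obtain $\dist(1,[f])^2\lesssim\eta$. Let $\eta\to0$.
\end{proof}

\section{Non-cyclicity}

Both arguments in this section use the same observation. If uniformly bounded functionals on $D_\alpha$ take the value $1$ at $1$ and tend to $0$ at every polynomial multiple of $f$, then $f$ is not cyclic.

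The necessity of the capacity condition is known \cite{Sola,Vav}, and we recall the proof.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\mu$ be a probability measure on $\Z(f)$ with $I_\alpha[\mu]<\infty$. In an equivalent norm, $D_\alpha$ has reproducing kernel $K_\alpha(1-\langle z,w\rangle)$. Since $|1-r^2\langle\zeta,\xi\rangle|\ge\frac12|1-\langle\zeta,\xi\rangle|$, the functionals $g\mapsto\int g(r\zeta)\,d\mu(\zeta)$ have squared norms $\lesssim I_\alpha[\mu]$. Let $r\to1$.
\end{proof}

We turn to Theorem~\ref{sharp}. It rests on the fact that the holomorphic norm sees only the positive frequencies of a measure. The gap between one-sided and two-sided uniqueness sets is studied in \cite{BLM}, and Malman's example \cite{Malman} is the qualitative counterpart of our theorem in the classical Dirichlet space. What we add is control of the size of $f$. We write $\hat\mu(\xi)=\int e^{2\pi i\xi x}d\mu(x)$.

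\begin{lemma}\label{prof}
For each $c\ge1$ there is $\Theta\ge1$ with the following property. Given $\Xi,\epsilon>0$, for all large integers $B$ there is a complex measure $\mu$ on $2^{-B}\mathbb Z\cap[0,1)$ with $\hat\mu(0)=1$, $2^B\sum_x|\mu\{x\}|^2\le\Theta$, and
$$|\hat\mu(\xi)|\le(1+\epsilon)\min(1,1/(c\xi)),\qquad0<\xi\le\Xi .$$
\end{lemma}

\begin{proof}
Take a Gevrey function $\phi\ge0$ supported in $[0,1]$, with integral $1$ and $|\phi^{(l)}|\le C^{l+1}(l!)^{3/2}$. Write $\sin^2(\sqrt x)/x=\sum b_lx^l$, so that $|b_l|\le2\cdot4^l/(l!)^2$. The series $G=\sum b_l(ic/2\pi)^l\phi^{(l)}$ converges uniformly, and
$$\hat G(\xi)=\hat\phi(\xi)\frac{\sin^2\sqrt{c\xi}}{c\xi}.$$
Let $\Theta=\|G\|_2^2$ and $\mu\{x\}=\int_x^{x+2^{-B}}G$. Then $\hat\mu\to\hat G$ uniformly on $[0,\Xi]$ as $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
In case (b) put $\beta=1$. Choose an integer $1\le m\le n$ with $a:=\alpha-n+(m+1)/2\in(0,1)$. Put $s=1-a$, and fix $\tau$ with $s<\tau<\min(1,s+2\beta)$. We work first in $D_a(\DD)$.

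\emph{Step 1: the set.} Let $A_0=1$. For $k=1,2,\dots$ choose successively:
\begin{itemize}
\item $c_k\ge1$ with $A_{k-1}c_k^{-s}\le2^{-k}$; then $\Theta_k$ from Lemma~\ref{prof}, and $A_k=A_{k-1}\Theta_k$;
\item a positive integer $X_k$ with $A_k2^{-aX_k}\le2^{-k}$;
\item $B_k\ge X_k$ and $\mu_k$ from Lemma~\ref{prof}, with $\Xi=2^{X_k}$ and $\epsilon=2^{-k}$.
\end{itemize}
We now define integers $0=p_0<w_1<j_1<p_1<w_2<\cdots$ and a set $\mathcal J$ of positive integers. Write $N(j)=\#(\mathcal J\cap[1,j])$ and $S(j)=N(j)-sj$. An integer $j\in(p_{k-1},w_k]$ belongs to $\mathcal J$ exactly when $\lfloor\tau j\rfloor>\lfloor\tau(j-1)\rfloor$. Put $j_k=\lceil N(w_k)/s\rceil$ and $p_k=j_k+B_k$. The set $\mathcal J$ contains no integer of $(w_k,j_k]$ and every integer of $(j_k,p_k]$. Thus
$$-1<S(j_k)\le0,\qquad S(p_k)\ge aB_k-1 .$$
Since $\tau>s$, we can take $w_k$ so large that
$$\tau(j_k-w_k)\ge B_k+1,\qquad w_k\ge B_k,\qquad2^{\beta w_k}\ge A_k .$$
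One more largeness condition is imposed in Step 3.

Each block $(j_k,p_k]$ is compensated by the gap before it, so
\begin{equation}\label{count}
N(j)-N(l)\le\tau(j-l)+b(l),\qquad0\le l\le j,
\end{equation}
where $b(l)=1+\max\{B_k:w_k\le l\}$ and $\max\emptyset=0$. Let $E$ be the set of all points $\exp(2\pi i\sum_{j\in\mathcal J}e_j2^{-j})$ with $e_j\in\{0,1\}$. Let $Y_j\subset E$ consist of those with $e_l=0$ for $l>j$.

\emph{Step 2: the functionals.} Let $\nu_0=\delta_0$. For $p_{k-1}\le j\le w_k$, let $\nu^j$ be the convolution of $\nu_{k-1}$ with the measures $\frac12(\delta_0+\delta_{2^{-l}})$, $l\in\mathcal J\cap(p_{k-1},j]$. Let $\nu_k$ be the convolution of $\nu^{w_k}$ with the image of $\mu_k$ under $x\mapsto2^{-j_k}x$. Uniqueness of binary expansions gives
$$\sum_x|\nu^j\{x\}|^2\le A_{k-1}2^{-N(j)},\qquad\sum_x|\nu_k\{x\}|^2\le A_k2^{-N(p_k)}.$$
In particular $\nu_k$ has total variation at most $\sqrt{A_k}$. By Plancherel's formula on cyclic groups,
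$$\sum_{l=1}^{2^i}|\hat\nu^j(l)|^2\le A_{k-1}2^{i-N(j)}\quad(i\ge j),\qquad\sum_{l=1}^{2^{p_k}}|\hat\nu_k(l)|^2\le A_k2^{p_k-N(p_k)}.$$
Moreover $|\hat\nu_k(l)|\le|\hat\nu^j(l)|\,|\hat\mu_k(l2^{-j_k})|$.

Split the sum of $|\hat\nu_k(l)|^2l^{-a}$ over $2^{p_{k-1}}<l\le2^{p_k}$ at $2^{w_k}$ and at $2^{j_k+X_k}$, and split the first two parts dyadically. The three parts are bounded by constant multiples of
\begin{gather*}
A_{k-1}\sum_{p_{k-1}<i\le w_k}2^{-S(i)}\lesssim A_{k-1}2^{-S(p_{k-1})},\\
A_{k-1}\sum_{i\in\mathbb Z}2^{s(i-j_k)}\min(1,2^{j_k-i}/c_k)^2\lesssim A_{k-1}c_k^{-s},\\
A_k2^{-aX_k-S(j_k)}.
\end{gather*}
Each is $\lesssim2^{-k}$. For $l\le2^{p_k}$, the later factors increase $|\hat\nu_k(l)|$ by at most $\prod_i(1+2^{-i})$. Hence
$$\sup_k\sum_{1\le l\le2^{p_k}}|\hat\nu_k(l)|^2l^{-a}<\infty .$$
With $r_k=1-2^{-p_k}$, put $\ell_k(g)=\int g(r_ke^{2\pi ix})\,d\nu_k(x)$. Then $\ell_k(1)=1$. Since $\hat\nu_k$ has period $2^{p_k}$, the squared norm of $\ell_k$ on $D_a(\DD)$ is
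$$\sum_{l\ge0}(1+l)^{-a}r_k^{2l}|\hat\nu_k(l)|^2\lesssim1+A_k2^{-S(p_k)}\lesssim1 .$$
Finally, if $|g(z)|\lesssim\dist(z,E)^\beta$, then $|\ell_k(g)|\lesssim\sqrt{A_k}\,2^{-\beta p_k}\to0$.

\emph{Step 3: the function.} Fix $\tau<\theta<1$ and $0<\theta'<\theta-\tau$. In the spirit of \cite{BO}, consider a sum of kernels with values in a sector:
$$W(z)=\sum_{j\ge0}2^{\theta'j}\sum_{x\in Y_j}\big(1+2^j(1-z\bar x)\big)^{-\theta},\qquad z\in\DD .$$
Every term has argument at most $\theta\pi/2$ in modulus, so $|W|$ is comparable to the sum of the moduli of the terms.

Let $d=\dist(z,E)$, and let $i\ge0$ be least with $2^{-i}\le d$. For $l\le j$, at most $C2^{N(j)-N(l)}$ points of $Y_j$ lie within $2^{1-l}$ of $z$. By \eqref{count}, the inner sum is therefore $\lesssim2^{b(i)}2^{-(\theta-\tau)(j-i)_+}$. For $j=i$ it contains a term of size $\asymp1$. Summing, and differentiating termwise, we get
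$$d^{-\theta'}\lesssim|W(z)|\lesssim2^{b(i)}d^{-\theta'},\qquad|W^{(l)}(z)|\lesssim|W(z)|\,d^{-l}.$$

In case (a) let $F=W^{-\beta/\theta'}$. Then $|F^{(l)}|\lesssim d^{\beta-l}$ for all $l\ge0$. By \eqref{norm}, $F\in D_a(\DD)$, because
$$\int_\DD|F'|^2(1-|z|)^s\,dV\lesssim\sum_i2^{N(i)-(s+2\beta)i}<\infty .$$
Take $w_k$ so large that $\omega(t)\le2^{-\beta B_k/\theta'}t^\beta$ for $t<2^{1-w_k}$. Then $|F(z)|\gtrsim\omega(t)$ whenever $0<t\le\min(d,1)$.

In case (b), note that $|W|\le Cd^{-2}$, since $b(i)\le i+1$. Choose $R_1\ge1$ and $R_{l+1}\ge2R_l$ such that $\omega(t)(1+Ct^{-2})^l\le1$ whenever $Ct^{-2}\ge R_l$. Let
$$F=\prod_{l\ge1}(1+W/R_l)^{-1}.$$
Then $|F(z)|\ge e^{-2}\omega(t)$ whenever $0<t\le\min(d,1)$. As a function of $W$, the product decays faster than any power in the right half-plane. By Cauchy's estimates, so do its derivatives in the sector. Hence every derivative of $F$ is $O(d^N)$ for every $N$.

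In both cases $F$ vanishes exactly on $E$, and $|F|\lesssim d^\beta$.

\emph{Step 4: passage to the ball.} Let $P(z)=m^{m/2}z_1\cdots z_m$, the model polynomial of \cite{Vav}, and let $f=F\circ P$. Since $|P(z)|\le|z|$, we have $\dist(P(z),E)\ge1-|z|$. So a constant multiple of $f$ has the required smoothness and lower bound.

Stirling's formula gives $\|P^l\|_\alpha^2\asymp(1+l)^a$, so $f\in D_\alpha$. For $g\in D_\alpha$, write the orthogonal projection of $g$ onto the closed span of the powers of $P$ as $(Qg)\circ P$. Then $Q:D_\alpha\to D_a(\DD)$ is bounded, $Q1=1$, and $Q(gf)=(Qg)F$ for polynomials $g$. The functionals $\ell_k\circ Q$ show that $f$ is not cyclic.

It remains to check the capacity. The set $\Z(f)$ consists of the points $m^{-1/2}(e^{i\phi_1},\dots,e^{i\phi_m},0,\dots,0)$ with $e^{i\sum\phi_l}\in E$. For two such points,
$$\rho^2\lesssim\Big|\sum_l(\phi_l-\phi_l')\Big|+|\phi-\phi'|^2 .$$
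For $t=2^{-j_k}$, the set $E$ is covered by $2^{N(j_k)}\le t^{-s}$ arcs of length $2\pi t$. So $\Z(f)$ is covered by $O(t^{-s-(m-1)/2})=O(t^{\alpha-n})$ sets on which $\rho^2\le Ct$. By the Cauchy--Schwarz inequality, every probability measure $\mu$ on $\Z(f)$ satisfies
$$t^{\alpha-n}(\mu\times\mu)\{\rho^2\le Ct\}\gtrsim1$$
for these $t$. If $I_\alpha[\mu]$ were finite, the left side would tend to $0$. Thus $\capp_\alpha(\Z(f))=0$.
\end{proof}

\begin{remark}
The functions $F$ above are outer: in case (a) the argument is bounded, and in case (b) $F$ is a product of outer functions bounded by $1$. So for $n=1$, Theorems~\ref{main} and \ref{sharp} give the exact lower bound under which the Brown--Shields criterion holds for H\"older functions in $D_\alpha(\DD)$, $0<\alpha<1$.

Theorem~\ref{main} holds for all $0<\alpha\le n$, but we have proved its optimality only for $(n-1)/2<\alpha<n$. We do not know whether the two exponents $\beta$ have to agree when $\alpha=n$ or $\alpha\le(n-1)/2$.
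\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} D.~R. Adams and L.~I. Hedberg, Function spaces and potential theory, Springer, Berlin, 1996.
\bibitem{APRSS} A. Aleman, K.-M. Perfekt, S. Richter, C. Sundberg and J. Sunkes, Cyclicity in the Drury--Arveson space and other weighted Besov spaces, arXiv:2301.04994.
\bibitem{BLM} L. Bergqvist, A. Limani and B. Malman, Uniqueness sets in weighted $\ell^2$-spaces via simultaneous approximation, arXiv:2609.24307.
\bibitem{BS} L. Brown and A.~L. Shields, Cyclic vectors in the Dirichlet space, Trans. Amer. Math. Soc. \textbf{285} (1984), 269--304.
\bibitem{BO} J. Bruna and J.~M. Ortega, Interpolation by holomorphic functions smooth to the boundary in the unit ball of $\CC^n$, Math. Ann. \textbf{274} (1986), 527--575.
\bibitem{CC} J. Chaumat and A.-M. Chollet, Ensembles pics pour $A^\infty(D)$, Ann. Inst. Fourier \textbf{29} (1979), 171--200.
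\bibitem{CFG} B. Chen, X. Fang and F. Guo, The Brown--Shields conjecture: two approximation theorems and a counterexample, arXiv:2611.16997.
\bibitem{EKR1} O. El-Fallah, K. Kellay and T. Ransford, On the Brown--Shields conjecture for cyclicity in the Dirichlet space, Adv. Math. \textbf{222} (2009), 2196--2214.
\bibitem{EKR2} O. El-Fallah, K. Kellay and T. Ransford, Cantor sets and cyclicity in weighted Dirichlet spaces, J. Math. Anal. Appl. \textbf{372} (2010), 565--573.
\bibitem{KV} \L. Kosi\'nski and D. Vavitsas, Cyclic polynomials in Dirichlet-type spaces in the unit ball of $\CC^2$, arXiv:2212.12013.
\bibitem{Malman} B. Malman, Polar Carleson zero set preventing Dirichlet cyclicity, arXiv:2611.32235.
\bibitem{Rudin} W. Rudin, Function theory in the unit ball of $\CC^n$, Springer, New York, 1980.
\bibitem{Sampat} J. Sampat, Complete characterization of cyclic polynomials on polyballs, arXiv:2611.37886.
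\bibitem{Sola} A. Sola, A note on Dirichlet-type spaces and cyclic vectors in the unit ball of $\CC^2$, Arch. Math. \textbf{104} (2015), 247--257.
\bibitem{TZ1} P. Torkinejad Ziarati, Cyclicity of multipliers on the unit ball of $\CC^n$: a corona-based approach, arXiv:2508.05189.
\bibitem{TZ2} P. Torkinejad Ziarati, Examples of critically cyclic functions in the Dirichlet spaces of the ball, arXiv:2601.08651.
\bibitem{Vav} D. Vavitsas, A note on cyclic vectors in Dirichlet-type spaces in the unit ball of $\CC^n$, arXiv:2301.05584.
\bibitem{VZ} D. Vavitsas and K. Zarvalis, Non-cyclicity and polynomials in Dirichlet-type spaces of the unit ball, arXiv:2405.03020.
\bibitem{Zhu} K. Zhu, Spaces of holomorphic functions in the unit ball, Springer, New York, 2005.
\end{thebibliography}
\end{document}
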